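# The maximal number of recompositions of a rational function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two rational functions are equivalent if they are joined by a chain of transformations $U\circ V\mapsto V\circ U$. Pakovich proved that the equivalence class of a function that is not a flexible Lattès map contains finitely many conjugacy classes. For even degree $d$ we determine the largest possible number up to an absolute additive constant. For odd $d$ we prove the bound $O_\varepsilon(d^{1/2+\varepsilon})$, whose exponent is optimal. We also find the exact maximal number of decompositions of a rational function of large even degree.

## 1. Introduction

Let $F\in\mathbb C(z)$ have degree $d\ge2$. If $F=U\circ V$, then $V\circ U$ is an *elementary transformation* of $F$. Let $[F]$ be the set of functions obtained from $F$ by chains of elementary transformations, and let $c(F)$ be the number of Möbius conjugacy classes in $[F]$. A *flexible Lattès map* is a map induced on $\mathcal E/\{\pm1\}$, where $\mathcal E$ is an elliptic curve, by $z\mapsto nz+\beta$ with $n\in\mathbb Z$. Put
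$$N(d)=\sup\{c(F):\ \deg F=d,\ F\text{ is not a flexible Lattès map}\}.$$

### Previous results

Pakovich [P2, Theorem 1.1] proved that $c(F)=\infty$ if and only if $F$ is a flexible Lattès map. His finiteness proof uses McMullen's theorem on multiplier spectra [Mc] and is not effective.

The strongest general upper bound I know of is also due to Pakovich [P3, Theorem 1.1]. If $F$ is not a Lattès map and is not conjugate to $z^{\pm d}$ or $\pm T_d$, then $c(F)$ is bounded by a computable function of $d$. That theorem asserts no rate of growth. In the other direction, $c(F)$ takes arbitrarily large finite values [P1]. For polynomials, finiteness also follows from the work of Medvedev and Scanlon [MS].

Ji and Xie [JX] strengthened McMullen's theorem by proving that the multiplier spectrum is generically injective. This does not bound $N(d)$, since a generic function is indecomposable.

### New results

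Let $\sigma(n)$ and $\tau(n)$ denote the sum and the number of the divisors of $n$. For even $d$ put
$$h(d)=\begin{cases}\sigma(d/2)+3\tau(d/2),& d\equiv2\pmod 4,\\ 2\sigma(d/2)-\sigma(d/4)+\tau(d),& d\equiv0\pmod 4,\end{cases}$$
$$F_d(z)=\begin{cases}(z^d-1)/(z^d+1),& d\equiv2\pmod 4,\\ z^{d/2}+z^{-d/2},& d\equiv0\pmod 4.\end{cases}$$

**Theorem A.**

1. *For even $d$,*
$$N(d)=h(d)+O(1),$$
*with an absolute implied constant. Moreover, $c(F_d)\ge h(d)-5$ for all sufficiently large even $d$.*
2. *For odd $d$, $N(d)=O_\varepsilon(d^{1/2+\varepsilon})$ for every $\varepsilon>0$. The exponent $1/2$ is optimal: $N(q^2)\ge\sigma(q)$ for every odd $q\ge5$.*

We have $h(d)\le\frac34\sigma(d)+3\tau(d)$, and $h(d)\ge3\sigma(d/4)$ when $4\mid d$. Gronwall's theorem $\limsup\sigma(n)/(n\log\log n)=e^\gamma$ therefore gives
$$\limsup_{d\to\infty}\frac{N(d)}{d\log\log d}=\frac34e^{\gamma}.$$

We count decompositions $F=U\circ V$ up to the change $(U,V)\mapsto(U\circ\mu,\mu^{-1}\circ V)$ with $\mu$ Möbius, and we include the two trivial ones.

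**Theorem B.** *For all sufficiently large even $d$, a rational function of degree $d$ has at most $\sigma(d/2)+\tau(d/2)$ decompositions. Equality holds exactly for the functions $\mu_1\circ(z^{d/2}+z^{-d/2})\circ\mu_2$ with $\mu_1,\mu_2$ Möbius. For odd $d$ there are $O_\varepsilon(d^{1/2+\varepsilon})$ decompositions.*

Both results rest on a structure theorem, which takes the place of Ritt's theory of polynomial decompositions.

**Theorem C.** *There is an absolute constant $C$ with the following property. For every nonconstant rational function $F$ and every $y>0$, one can write $F=F_1\circ X\circ F_2$, where $X$ is a covering map between Euclidean orbifolds (possibly of degree one), so that all but at most $C$ of the decompositions $F=U\circ V$ with $y\le\deg U<2y$ have the form*
$$U=F_1\circ X_1,\qquad V=X_2\circ F_2,\qquad X=X_1\circ X_2.$$

The main idea is to combine the Riemann–Hurwitz formula with an isoperimetric inequality in the monodromy group. Neither McMullen's theorem nor the classification of finite simple groups is used. The constants are effective but very large, and I do not determine the bounded term in Theorem A(1).

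## 2. Euclidean extensions

A *rational field* is a field isomorphic to $\mathbb C(z)$ over $\mathbb C$. Its *points* are the points of the corresponding sphere. An inclusion $M\subset M'$ of rational fields is a finite extension. We write $[M,M']$ for the set of intermediate fields, all of which are rational by Lüroth's theorem.

An *orbifold* on $M$ is a function $\nu$ from the points of $M$ to $\{1,2,\dots,\infty\}$ that equals $1$ outside a finite set. Points with $\nu=\infty$ are *cusps*. By convention, every positive integer divides $\infty$. Put
$$\chi(\nu)=2-\sum_p\Big(1-\frac1{\nu(p)}\Big).$$
If $\nu'$ and $\nu$ are orbifolds on the source and target of a rational function $A$, the Riemann–Hurwitz formula gives
$$\chi(\nu')-\deg A\cdot\chi(\nu)=\sum_q\Big(\frac1{\nu'(q)}-\frac{\deg_qA}{\nu(A(q))}\Big).\tag{1}$$

We use the following classical facts; see [Mi, Appendix E] for background.

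* If $\chi(\nu)<0$, then $\chi(\nu)\le-1/42$.
* If $\chi(\nu)>0$, then either there are at most two singular points, or the signature is $(2,2,n)$ with $n<\infty$, or it is $(2,3,n)$ with $n\le5$.
* If $\chi(\nu)=0$, then $\nu$ is called *Euclidean*. Its signature is $(\infty,\infty)$, $(2,2,\infty)$, $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. With its cusps removed, it is $\mathbb C/\Gamma$ for a discrete group $\Gamma$ of isometries $z\mapsto\omega z+b$. The translation subgroup of $\Gamma$ has rank one if there is a cusp, and rank two otherwise.

An extension $M'/M$ of rational fields is a *$\nu$-extension* if every ramification index $e(q/p)$ divides $\nu(p)$. Ramification indices in a compositum are least common multiples (Abhyankar's lemma), so a rational compositum of $\nu$-extensions is a $\nu$-extension.

Call $M'/M$ *Euclidean* if it is a $\nu$-extension for some Euclidean $\nu$. In that case $\nu'(q)=\nu(p)/e(q/p)$ is a Euclidean orbifold on $M'$, by (1). The extension is then an orbifold covering $\mathbb C/\Gamma'\to\mathbb C/\Gamma$, and intermediate fields correspond to groups between $\Gamma'$ and $\Gamma$.

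Let $D_n$ be the dihedral group of order $2n$. Call a subgroup *reflective* if it contains a reflection. The following counts are elementary.

* $D_n$ has $\tau(n)$ subgroups of rotations and $\sigma(n)$ reflective subgroups.
* A given reflection lies in $\tau(n)$ subgroups, one for each subgroup of rotations.
* For even $n$, exactly $\sigma(n/2)$ reflective subgroups contain the rotation $\zeta$ of order two.

Call an extension of rational fields *dihedral* if it is Galois with group $D_n$ and $n\ge7$. By Klein's classification, it is $\mathbb C(z)/\mathbb C(z^n+z^{-n})$ in suitable coordinates. It has three branch points, with indices $2,2,n$, so it is Euclidean for an orbifold of signature $(2,2,\infty)$.

**Lemma 1.** *Let $M'/M$ be a Euclidean extension of degree $\Delta$ that is not dihedral. Then:*

(a) *$[M,M']$ has $O_\varepsilon(\Delta^{1/2+\varepsilon})$ elements;*

(b) *no extension $L'/L$ with $L,L'\in[M,M']$ is dihedral.*

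*Proof.* Suppose first that the rank is one. If $\Gamma$ contains a half-turn and $\Gamma'$ does not, then $\Gamma/\Gamma'\cong D_n$. The hypothesis forces $n\le6$, and both claims are clear. Otherwise each intermediate group is generated by $\Gamma'$ and its own translation subgroup, so it is determined by its index. This gives (a). It also gives (b), because a dihedral extension has distinct intermediate fields of equal degree.

Now suppose the rank is two. All ramification indices are at most $6$, which gives (b). Since $\mathbb C/\Gamma'$ is a sphere, we may assume that $\Gamma'$ contains a rotation $z\mapsto\omega'z$ with $\omega'\ne1$.

An intermediate group is generated by its translation lattice $\Pi$ and one map $z\mapsto\omega z+b$, where $\omega=e^{2\pi i/r}$ and $r\in\{2,3,4,6\}$. Taking a commutator shows that $(\omega'-1)b\in\Pi$. This leaves at most $|\omega'-1|^2\le4$ choices for $b$ modulo $\Pi$.

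The lattice $\Pi$ corresponds to a subgroup of a fixed group $\mathbb Z/k\times\mathbb Z/l$, with $k\le l$ and $kl\le\Delta$. Such a subgroup is determined by its intersection with the first factor, its projection to the second, and a lift of a generator of that projection. So there are at most $k\,\tau(k)\tau(l)=O_\varepsilon(\Delta^{1/2+\varepsilon})$ choices for $\Pi$. ∎

## 3. Many subfields force a Euclidean orbifold

The next lemma is a variant of an isoperimetric lemma of Olson [O]. The averaging argument is in the style of Coulhon and Saloff-Coste [CS].

**Lemma 2.** *Let a finite group $G$ act on $Y=P\times G$, with $P$ finite, by left multiplication on the second factor. For a function $f$ on $Y$, put*
$$\ell(g)=\#\{y\in Y:f(gy)\ne f(y)\}.$$
*Let $S=S^{-1}$ be a generating set of $G$ containing $1$. Suppose that $\ell\le\delta$ on $S$ and that $|S|\ge24\delta$. Then $f$ agrees with a function of $p\in P$ alone outside a set of at most $4\delta$ points.*

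*Proof.* The function $\ell$ is subadditive. Given $0\le u\le|G|$, put $j=\lfloor u/|S|\rfloor$ and $Q_u=S^{3j+1}$. If $Q_u\ne G$, there are elements $g_0,\dots,g_j$ of word lengths $0,3,\dots,3j$, and the sets $g_iS$ are disjoint subsets of $Q_u$. So in all cases
$$|Q_u|\ge u,\qquad\text{and}\qquad \ell\le(3j+1)\delta\le\delta+u/8\ \text{ on }Q_u.$$

On each fibre $\{p\}\times G$ choose a most frequent value of $f$. Call a point *exceptional* if $f$ takes a different value there. Let $b_p$ be the number of exceptional points in the fibre over $p$, and let $b=\sum_pb_p$.

Every level set in the fibre over $p$ has at most $|G|-b_p$ points. Hence the average of $\ell$ over $G$ is at least $b$. Taking $u=|G|$ gives $b\le\delta+|G|/8<|G|/2$.

We may therefore take $u=2b$. If $y$ is exceptional, its level set within its fibre has at most $b$ points. So $f(gy)\ne f(y)$ for at least half of the elements $g\in Q_{2b}$. Averaging $\ell$ over $Q_{2b}$ gives $b/2\le\delta+b/4$, that is, $b\le4\delta$. ∎

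For the rest of this section fix rational fields $M\subset\Omega$. Let $\mathcal T$ be the curve of the Galois closure of $\Omega/M$, and let $G$ be the Galois group. For $L\in[M,\Omega]$, let $H_L\subset G$ be the corresponding subgroup.

Let $P$ be a finite set of points of $M$ containing all branch points of $\Omega/M$. Choose $t_p\in\mathcal T$ above each $p\in P$, and put $Y=P\times G$. Define $e_L(p,g)$ to be the ramification index of $L/M$ at the point of $L$ below $gt_p$. The function $e_L$ divides $e_\Omega$ pointwise and is invariant under the normalizer of $H_L$.

A point of $L$ above $P$ with ramification index $e$ corresponds to exactly $e|H_L|$ elements of $Y$. Since $L$ has genus zero, Riemann–Hurwitz gives
$$\sum_{y\in Y}\Big(1-\frac1{e_L(y)}\Big)=2|G|-2|H_L|.\tag{2}$$
Subtracting this from the same identity for $\Omega$, we get $\sum_Y(1/e_L-1/e_\Omega)\le2|H_L|$. Each term is nonnegative, and each nonzero term is at least $1/(2e_L)$. Hence, for every $E\ge1$,
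$$\#\{y:\ e_L(y)\le E,\ e_L(y)\ne e_\Omega(y)\}\le4E\,|H_L|.\tag{3}$$

Throughout the paper, $R=10^6$.

**Proposition 3.** *Let $L_1,\dots,L_r\in[M,\Omega]$ have intersection $M$. Suppose that, for some $x>0$,*
$$|H_{L_i}|\le x\ \text{ for all }i,\qquad\Big|\bigcup_iH_{L_i}\Big|\ge Rx.$$
*Then there are a Euclidean orbifold $\nu$ on $M$ and a set $Z\subset Y$ with $|Z|\le4032x$ that have the following property. If $L\in[M,\Omega]$ is not a $\nu$-extension of $M$, then $Z$ contains an orbit of the normalizer of $H_L$.*

*Proof.* Put $E=126$ and $f=\min(e_\Omega,E)$. The set $S=\bigcup_iH_{L_i}$ generates $G$. By (3), $f$ differs from the $H_{L_i}$-invariant function $\min(e_{L_i},E)$ at no more than $4Ex$ points. So Lemma 2 applies with $\delta=8Ex=1008x$. It gives a function $m$ on $P$ and a set $Z$ with $|Z|\le4032x$ such that $f(p,g)=m(p)$ outside $Z$.

Put $\nu(p)=m(p)$ if $m(p)<E$, and $\nu(p)=\infty$ if $m(p)=E$. Put $\nu=1$ outside $P$. Then $e_\Omega(p,g)$ divides $\nu(p)$ outside $Z$.

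If $L$ is not a $\nu$-extension, then $e_L(y)\nmid\nu(p)$ for some $y=(p,g)$. On the orbit of $y$ under the normalizer of $H_L$, the function $e_\Omega$ is a multiple of $e_L(y)$. That orbit therefore lies in $Z$.

It remains to show that $\chi=\chi(\nu)$ is zero. By (2),
$$\sum_{(p,g)\in Y}\Big(\frac1{e_\Omega(p,g)}-\frac1{\nu(p)}\Big)=2|H_\Omega|-\chi|G|.$$
On $Z$, each summand has absolute value at most $1$. Outside $Z$, it lies in $[0,1/E]$ if $p$ is a cusp, and vanishes otherwise. Let $k$ be the number of cusps. Since $(|Z|+2|H_\Omega|)/|G|\le4034/R<1/E$, we obtain
$$-\frac{k+1}{E}<\chi<\frac1E.$$
Together with $\chi\le2-k$, this forces $k\le2$. Thus $\chi>-3/E=-1/42$, and so $\chi\ge0$.

All finite values of $\nu$ are less than $E$. If $\chi$ were positive, the list in Section 2 would therefore give $\chi>1/E$. Hence $\chi=0$. ∎

We next show that only boundedly many large subgroups can have an orbit inside a small set.

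**Lemma 4.** *At most $C_1(k)=k\cdot(k!)^{2k}$ fields $L\in[M,\Omega]$ satisfy $[L:M]\le k$.*

*Proof.* Let $n=[\Omega:M]$. If such an $L$ is branched over $p$, then $p$ has at most $n(1-1/k)$ preimages in $\Omega$. So $p$ contributes at least $n/k$ to the total ramification $2n-2$ of $\Omega/M$.

Hence all these fields are unramified outside one set of fewer than $2k$ points. The fundamental group of the complement of this set is generated by $2k$ elements, so it has at most $k\cdot(k!)^{2k}$ subgroups of index at most $k$. ∎

**Lemma 5.** *For every $\rho\ge1$ there is a constant $C_2(\rho)$, depending only on $\rho$, with the following property. Let $Z$ be a finite subset of a set on which $G$ acts freely. Then there are at most $C_2(\rho)$ fields $L\in[M,\Omega]$ such that $|H_L|\ge|Z|/\rho$ and $Z$ contains an $H_L$-orbit.*

*Proof.* We may assume that $\rho$ is an integer and that $x=|Z|/\rho$ is positive. For each subgroup $H=H_L$ in question, choose an orbit $O_H\subset Z$. By freeness, $x\le|H|\le\rho x$, the set $O_H$ determines $H$, and $|O_H\cap O_{H'}|\le|H\cap H'|$.

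Choose a maximal subfamily $H_1,\dots,H_s$ whose pairwise intersections have order at most $x/(2\rho)$. Then $s<2\rho$, since $2\rho$ of the orbits would cover at least
$$2\rho x-\binom{2\rho}2\frac{x}{2\rho}>\rho x$$
points.

By maximality, for each $H$ there is an $i$ such that $W=H\cap H_i$ has order greater than $x/(2\rho)$. This subgroup contains $H_\Omega$ and has index less than $2\rho^2$ in $H_i$. Lemma 4, applied over the fixed fields of the $H_i$, leaves at most $2\rho\,C_1(2\rho^2)$ possibilities for $W$.

For a given $W$, the set $Z$ contains fewer than $2\rho^2$ orbits of $W$, and $O_H$ is a union of some of them. So we can take $C_2(\rho)=2\rho\,C_1(2\rho^2)\,2^{2\rho^2}$. ∎

## 4. Rational lattices

A *rational lattice* is a nonempty set $\mathcal L$ of rational subfields of some field that is closed under intersection and compositum. Fix $K\in\mathcal L$ and put
$$\deg L=\frac{[L:L\cap K]}{[K:L\cap K]}.$$
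Then $\deg L'=[L':L]\deg L$ whenever $L\subset L'$. In the notation of Section 3, $|H_L|$ is inversely proportional to $\deg L$.

A *window* is a set of the form $\{L\in\mathcal L:y\le\deg L<2y\}$. An extension $M'/M$ is *in* $\mathcal L$ if $M,M'\in\mathcal L$. Its other intermediate fields need not belong to $\mathcal L$.

**Proposition 6.** *For every finite subset $\mathcal F$ of a window, there is a Euclidean extension $M'/M$ in $\mathcal L$ such that all but at most $C_2(2R)$ members of $\mathcal F$ lie in $[M,M']$.*

*Proof.* We may assume that $\mathcal F$ is nonempty. Apply Section 3 with $M$ the intersection and $\Omega$ the compositum of $\mathcal F$. Put $x=\max_{L\in\mathcal F}|H_L|$ and $S=\bigcup_{L\in\mathcal F}H_L$. Each of these subgroups has order greater than $x/2$.

If $|S|<Rx$, then Lemma 5 with $Z=S\subset G$ gives $|\mathcal F|\le C_2(2R)$. In this case take $M'=M$.

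Otherwise, take $\nu$ and $Z$ from Proposition 3. By Lemma 5, all but at most $C_2(2R)$ members of $\mathcal F$ are $\nu$-extensions of $M$. Let $M'$ be the compositum of $M$ and these members. ∎

**Theorem C** is the case $\mathcal L=[\mathbb C(F),\mathbb C(z)]$ of Proposition 6.

Call a dihedral extension $M'/M$ in $\mathcal L$ *maximal* if $[M,M']$ is not properly contained in the interval of another dihedral extension in $\mathcal L$.

**Proposition 7.** *Let $M'/M$ be a maximal dihedral extension in $\mathcal L$, of degree $2n$ with $n\ge2R$.*

(a) *Every $L\in\mathcal L$ with $\deg L\ge2R\deg M$ contains $M$.*

(b) *Every $L\in\mathcal L$ with $M\subset L\not\subset M'$ satisfies $\deg L\ge\frac18\deg M'$. For each $t\ge1$, at most $C_2(8t)$ such fields satisfy $\deg L\le t\deg M'$.*

*Proof.* (a) Apply Section 3 to the extension $LM'/M_0$, where $M_0=L\cap M$. Put $x=|H_M|/(2R)$, so that $|H_L|\le x$.

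Consider $L$ together with the fixed fields of the $n$ reflections in $\operatorname{Gal}(M'/M)$. These fields have intersection $M_0$. The subgroups belonging to the $n$ fixed fields have order $|H_M|/n\le x$, and their union has at least $|H_M|/2=Rx$ elements. So Proposition 3 gives a Euclidean orbifold $\nu$ on $M_0$ and a set $Z$ with $|Z|\le4032x<|H_M|$.

The group $H_M$ normalizes $H_{M'}$, so $Z$ is too small to contain an orbit of the normalizer of $H_{M'}$. Hence $M'/M_0$ is Euclidean. By Lemma 1(b) it is dihedral, and maximality gives $M_0=M$.

(b) Take finitely many such fields $L$, let $\Omega$ be their compositum with $M'$, and apply Section 3 to $\Omega/M$. Let $\nu$ be the orbifold of signature $(2,2,\infty)$ attached to $M'/M$. Then $e_{M'}(p,g)=\nu(p)$ whenever $\nu(p)$ is finite. By (3), the set
$$Z=\{y:\ e_{M'}(y)\le2,\ e_{M'}(y)\ne e_\Omega(y)\}$$
has at most $8|H_{M'}|$ elements.

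If $L/M$ were a $\nu$-extension, then $LM'/M$ would be Euclidean. It would then be dihedral by Lemma 1(b), contradicting maximality. So $e_L(y)\nmid\nu(p)$ for some $y=(p,g)$, and the orbit $H_Ly$ lies in $Z$. This gives $|H_L|\le8|H_{M'}|$, which is the first claim. The second claim follows from Lemma 5 with $\rho=8t$. ∎

## 5. The lattice of a rational function

Let $F$ have degree $d\ge2$, and let $K=\mathbb C(z)$. Extend the endomorphism $f\mapsto f\circ F$ of $K$ to an automorphism $\theta$ of an algebraic closure of $K$. Define
$$\Lambda=\{L:\ \theta L\subset L,\ \text{ and }\ \theta^aK\subset L\subset\theta^{-a}K\ \text{ for some }a\ge0\}.$$
This is a rational lattice on which $\theta$ acts, and $\deg\theta L=d^{-1}\deg L$. Replacing $K$ in the definition by any member of $\Lambda$ gives the same set.

For $L=\mathbb C(u)\in\Lambda$, write $\theta u=F_L(u)$. This defines a rational function $F_L$ of degree $d$ up to conjugacy, and $F_{\theta L}$ is conjugate to $F_L$. If $M=\mathbb C(X(u))$ also belongs to $\Lambda$, then $X\circ F_L=F_M\circ X$.

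The next lemma is a field version of the reduction to primitive semiconjugacies in [P1, P3].

**Lemma 8.** *The conjugacy classes in $[F]$ are exactly those of the functions $F_L$ with $L\in\Lambda$. In particular, for every $y>0$,*
$$c(F)\le\#\{L\in\Lambda:\ y\le\deg L<dy\}.$$

*Proof.* Decompositions $F_L=U\circ V$ correspond to fields $L'=\mathbb C(V(u))$ in $[\theta L,L]$. Every such field belongs to $\Lambda$, and $F_{L'}=V\circ U$. So every class in $[F]$ occurs.

Conversely, let $L\in\Lambda$. After applying a power of $\theta$, we may assume that $\theta^aK\subset L\subset K$. The fields $L_i=L\cdot\theta^iK$ satisfy $L_0=K$, $L_a=L$ and $\theta L_i\subset L_{i+1}\subset L_i$. Hence $F_L\in[F]$.

Finally, each $\theta$-orbit has exactly one member with degree in $[y,dy)$. ∎

**Lemma 9.** *Suppose that $\Lambda$ contains a Euclidean extension of degree greater than $24d$. Then either $F$ is a flexible Lattès map, or $c(F)=O_\varepsilon(d^{1/2+\varepsilon})$.*

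*Proof.* The extension gives an identity $X\circ B=A\circ X$ with $A,B\in[F]$. Here $X$ is a covering from a Euclidean orbifold $\nu'$ to a Euclidean orbifold $\nu$.

Suppose that $\nu(p)$ is finite. Then $\nu(p)\le6$, so $p$ has more than $4d$ preimages under $X$. Since $\nu'$ has at most four singular points, one of these preimages $q$ satisfies $\nu'(B(q))=1$. Therefore
$$\nu(A(p))=\deg_{B(q)}X\le\deg_q(A\circ X)\le\nu(p)\deg_pA.$$
Apply (1) to $A$, with $\nu$ on both source and target. The left side is zero. Every term on the right is nonpositive, including the terms at cusps. So all terms vanish, and $A$ is a self-covering of $\nu$.

Let $\pi:\mathbb C\to\mathbb C/\Gamma$ uniformize $\nu$. Then $A\circ\pi=\pi\circ a$ for an affine map $a(z)=\alpha z+\beta$. If $A=U\circ V$, then $V\circ\pi$ is the quotient map of a group between $\Gamma$ and $a^{-1}\Gamma a$, and $V\circ U$ is induced by $a$ on this quotient. By induction, every member of $[F]$ is induced by $a$ on some $\mathbb C/\Gamma''$, where $\Gamma''$ has the same rank and the same linear parts as $\Gamma$.

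In rank one, such maps are conjugate to $z^{\pm d}$ or $\pm T_d$, so $c(F)\le4$.

In rank two, after translating the coordinate we have $\Gamma''=\{\omega z+\lambda:\omega^r=1,\ \lambda\in\Pi\}$, where $r\in\{2,3,4,6\}$ is fixed. Moreover, $\alpha\Pi\subset\Pi$, $|\alpha|^2=d$, and $(1-e^{2\pi i/r})\beta\in\Pi$. So each homothety class of lattices $\Pi$ yields at most four conjugacy classes.

If $r>2$, there is only one homothety class. If $r=2$ and $\alpha$ is real, then $\alpha\in\mathbb Z$ and $F$ is a flexible Lattès map.

The remaining case, $\alpha\notin\mathbb R$, is the classical count of reduced quadratic forms. Normalize $\Pi=\mathbb Z+\mathbb Zw$ with $|\operatorname{Re}w|\le1/2$ and $\operatorname{Im}w\ge\sqrt3/2$. Write $\alpha=k+jw$ and $\alpha w=k'+j'w$ with integer coefficients, and put $b=k-j'$. Then $jw^2+bw-k'=0$, so
$$j=\frac{\operatorname{Im}\alpha}{\operatorname{Im}w},\qquad b=-2j\operatorname{Re}w,\qquad b^2+4(\operatorname{Im}\alpha)^2=-4jk'.$$
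Thus $|b|\le|j|\le2\sqrt d$. For each $b$, the integer $j$ divides a fixed positive integer of size $O(d)$. The pair $(b,j)$ determines $w$, so there are $O_\varepsilon(d^{1/2+\varepsilon})$ homothety classes. ∎

**Lemma 10.** *Let $M'/M$ be a dihedral extension in $\Lambda$ of degree $2n$. Then $d$ is even and $n\mid2d$. If $d\ge32$, then $|\Lambda\cap[M,M']|\le h(d)$.*

*Proof.* Write $M'=\mathbb C(u)$, $M=\mathbb C(X(u))$ and $B=F_{M'}$. Let $D\cong D_n$ be the deck group of $X$. Since $X\circ B=F_M\circ X$, there is, as in [P1], an endomorphism $\varphi$ of $D$ with
$$B\circ g=\varphi(g)\circ B\qquad(g\in D).$$
It has three properties.

* Some iterate of $\varphi$ is trivial, because $\theta^aM'\subset M$ for some $a$.
* The order of $\ker\varphi$ divides $d$, because $B$ is invariant under $\ker\varphi$.
* The fixed field of a subgroup $J\subset D$ belongs to $\Lambda$ if and only if $\varphi(J)\subset J$. We call such a subgroup *invariant*.

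Let $r$ generate the rotations. Suppose that $\varphi(r)$ has order greater than two. The image of a reflection conjugates $\varphi(r)$ to its inverse, so it is again a reflection. Then no iterate of $\varphi$ is trivial, a contradiction. Hence $r^2\in\ker\varphi$, and $I=\varphi(D)$ is elementary abelian of order $1$, $2$ or $4$.

We count the invariant subgroups in each case. The order of $\ker\varphi$ will always be even, and we denote it by $2m$.

*Case $|I|=1$.* Here $n=m$, and the count is $\sigma(m)+\tau(m)$.

*Case $I=\{1,v\}$.* Since an iterate of $\varphi$ is trivial, $v\in\ker\varphi$. Thus $n=2m$. A subgroup is invariant exactly when it lies in $\ker\varphi$ or contains $v$. There are three possibilities.

* If $v$ is a reflection, then $\ker\varphi\cong D_m$. The count is $\sigma(m)+\tau(m)+\tau(2m)-\tau(m)=\sigma(m)+\tau(2m)$.
* If $v=\zeta$ and $\ker\varphi=\langle r\rangle$, the count is $\sigma(m)+\tau(2m)$.
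* If $v=\zeta$ and $\ker\varphi\cong D_m$ is reflective, then $m$ is even. All subgroups of rotations are invariant. Inclusion–exclusion for the reflective subgroups gives the count
$$2\sigma(m)-\sigma(m/2)+\tau(2m)=h(2m).\tag{4}$$

*Case $I=\{1,\zeta,v,v\zeta\}$, with $v$ a reflection.* Here $\ker\varphi=\langle r^2\rangle$. The map $\varphi$ is not injective on $I$, so $\zeta\in\langle r^2\rangle$ and $n=4m$. The element $\varphi(v)=\varphi(v\zeta)$ is nontrivial, and $\varphi$ fixes no nontrivial element. Hence $\varphi(v)=\zeta$.

Put $D'=\varphi^{-1}\langle\zeta\rangle=\langle r^2,v\rangle\cong D_{2m}$. Sorting the invariant subgroups by their images, we find:

* the $\tau(2m)$ subgroups of $\langle r^2\rangle$;
* the $\sigma(m)$ reflective subgroups of $D'$ that contain $\zeta$;
* the $\tau(2m)-\tau(m)$ subgroups that contain $I$ and do not lie in $D'$.

The count is therefore
$$\sigma(m)+2\tau(2m)-\tau(m).\tag{5}$$

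In all cases $2m\mid d$ and $n\mid4m$. So $d$ is even and $n\mid2d$.

Since $\tau(2m)\le2\tau(m)$, every count other than (4) is at most $\sigma(d/2)+3\tau(d/2)$. This settles the case $d\equiv2\pmod4$, in which (4) cannot occur.

Let $4\mid d$. If $m=2^jm'$ with $j\ge1$ and $m'$ odd, then $\sigma(m)-\sigma(m/2)=2^j\sigma(m')\ge m$. This formula shows that $h(2m)\le h(d)$ in (4). It also shows that
$$h(d)\ge\sigma(d/2)+d/2+\tau(d/2)\ge\sigma(d/2)+3\tau(d/2)$$
for $d\ge32$, because $\tau(k)\le2\sqrt k\le k/2$ for $k\ge16$. ∎

## 6. Upper bounds

Suppose that a rational lattice $\mathcal L$ and an integer $d\ge2$ satisfy the following condition.

$(*)$ *Every Euclidean extension in $\mathcal L$ has degree at most $24d$. If $\mathcal L$ contains a dihedral extension of degree $2n'$, then $d$ is even and $n'\mid2d$.*

If $\mathcal L$ contains a dihedral extension, fix one of largest degree $2n$, call it $M'/M$, and put $t=d/n$. This extension is maximal. The number of intermediate fields of any dihedral extension in $\mathcal L$, of degree $2n'$, is
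$$\sigma(n')+\tau(n')\le2\sigma(n')\le\frac{n'}d\,\sigma(2d)\le\frac{7\sigma(d/2)}t.$$
Apply Proposition 6 to arbitrary finite subsets of a window and use Lemma 1(a). It follows that every window, and also the interval $[M,M']$, has at most
$$W=\frac{7\sigma(d/2)}t+O_\varepsilon(d^{1/2+\varepsilon})\tag{6}$$
elements. The first term is omitted if there is no dihedral extension. In that case, and also when $n<2R$, we have $W=O_\varepsilon(d^{1/2+\varepsilon})$.

### The upper bounds in Theorem A

Suppose that $F$ is not a flexible Lattès map. Since $h(d)\ge d/2$, a bound $c(F)=O_\varepsilon(d^{1/2+\varepsilon})$ suffices for either parity of $d$. By Lemmas 9 and 10, we may therefore assume that $\Lambda$ satisfies $(*)$.

Lemma 8 gives $c(F)\le\lceil\log_2d\rceil W$. This settles the case in which there is no dihedral extension, which includes all odd $d$. It also settles the case $n<2R$ and any bounded range of $d$. So assume that $d$ is large and even and that $n\ge2R$.

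By Lemma 8, it suffices to count the fields $L\in\Lambda$ with
$$2R\deg M\le\deg L<2Rd\deg M=Rt\deg M'.$$
By Proposition 7(a), all of them contain $M$. By Proposition 7(b), those outside $[M,M']$ satisfy $\deg L\ge\frac18\deg M'$, so they lie in $\lceil\log_2(8Rt)\rceil$ windows. Thus
$$c(F)\le\big(2+\log_2(8Rt)\big)\,W.$$

Choose an absolute constant $t_0\ge1$ such that $7(2+\log_2(8Rt))/t\le1/2$ for all $t\ge t_0$. If $t\ge t_0$, then (6) and $t\le d$ give, for large $d$,
$$c(F)\le\tfrac12\sigma(d/2)+O(d^{2/3})\le h(d).$$
If $t<t_0$, then Lemma 10 and Proposition 7(b) give
$$c(F)\le h(d)+C_2(8Rt_0).\qquad∎$$

### Proof of Theorem B

Decompositions of $F$ correspond to members of $\mathcal L=[\mathbb C(F),\mathbb C(z)]$. This lattice satisfies $(*)$, because the degree of every extension in it divides $d$. Normalize $\deg L=[L:\mathbb C(F)]$, so that $1\le\deg L\le d$.

If there is no dihedral extension, or if $n<2R$, then (6) gives $|\mathcal L|=O_\varepsilon(d^{1/2+\varepsilon})$. This covers odd $d$.

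Otherwise, $\deg M\le t/2$ and $\deg M'\ge2d/t$. By Proposition 7, a field outside $[M,M']$ either has degree less than $Rt$, or contains $M$ and has degree at least $d/(4t)$. These fields lie in $O(1+\log t)$ windows. So if $t$ exceeds a suitable absolute constant, (6) gives
$$|\mathcal L|\le\tfrac12\sigma(d/2)+O(d^{2/3}).\tag{7}$$

If $t$ is at most that constant, Lemma 4 and Proposition 7(b) give $|\mathcal L|\le\sigma(n)+\tau(n)+O(1)$. When $n$ is a proper divisor of $d/2$, we have $\sigma(n)\le\frac12\sigma(d/2)$, and (7) holds again.

Hence, for large even $d$, we have $|\mathcal L|<\sigma(d/2)$ unless $\mathbb C(z)/\mathbb C(F)$ is itself dihedral. In that case $F$ has the stated form, and $|\mathcal L|=\sigma(d/2)+\tau(d/2)$. ∎

## 7. Lower bounds

### Even degree

Let $d\ge64R^2$ be even and let $F=F_d$. We use the notation of Section 5.

*Step 1: $F$ is not a Lattès map and commutes with no nontrivial Möbius transformation.*

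If $d\equiv2\pmod4$, the critical orbits are $0\mapsto-1\mapsto0$ and $\infty\mapsto1\mapsto0$. A commuting Möbius transformation must fix $0$, $\infty$ and $1$, so it is the identity.

If $4\mid d$, put $k=d/2$. The only points of local degree $k$ are $0$ and $\infty$, and only $\infty$ is fixed. A commuting Möbius transformation is therefore $z\mapsto\omega z$ with $\omega^k=\omega=\omega^{-k}$. Then $\omega^2=1$, and $\omega=\omega^k=1$ because $k$ is even.

In both cases $F$ has a periodic critical point, so it is not a Lattès map.

*Step 2: a maximal dihedral extension.*

Put $s(z)=1/z$, $r(z)=e^{2\pi i/n}z$ and $D=\langle r,s\rangle$, with $n$ chosen as follows. In both cases $\zeta(z)=-z$.

* If $4\mid d$, take $n=d$. Then $F\circ r=\zeta\circ F$ and $F\circ s=F$.
* If $d\equiv2\pmod4$, take $n=2d$. Then $F\circ r=s\circ F$ and $F\circ s=\zeta\circ F$.

The resulting endomorphism $\varphi$ of $D$ satisfies $\varphi(\zeta)=1$, and $\varphi^3$ is trivial. So the fixed field $M\subset K$ of $D$ belongs to $\Lambda$. Formulas (4) and (5) respectively, with $m=d/2$, give
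$$|\Lambda\cap[M,K]|=h(d).$$
A larger dihedral interval would contain more than $h(d)$ members of $\Lambda$, contradicting Lemma 10. Hence $K/M$ is maximal.

The group $D$ is generated by invariant subgroups of order at most $8$. In the first case use $\langle\zeta,s\rangle$ and $\langle\zeta,rs\rangle$. In the second use $\langle\zeta,r^2s\rangle$ and $\langle r^{d/2},s\rangle$, noting that $d/2$ is odd. Thus $M$ is an intersection of fields $L\in\Lambda\cap[M,K]$ with $[K:L]\le8$.

*Step 3: if $F_{L_1}$ and $F_{L_2}$ are conjugate, then $L_1$ and $L_2$ lie in the same $\theta$-orbit.*

A conjugacy gives a $\mathbb C$-isomorphism $L_1\to L_2$ commuting with $\theta$. It extends to an automorphism $\psi$ of
$$K_\infty=\bigcup_a\theta^{-a}K=\bigcup_a\theta^{-a}L_1=\bigcup_a\theta^{-a}L_2$$
that commutes with $\theta$. This automorphism preserves $\Lambda$ and multiplies all degrees by a constant. After composing $\psi$ with a power of $\theta$, we may assume that the constant lies in $[d^{-1/2},d^{1/2}]$. It suffices to show that $\psi$ is now the identity.

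For each of the fields $L$ at the end of Step 2,
$$\deg\psi^{\pm1}L\ge d^{-1/2}\,\frac{2n}8\,\deg M\ge2R\deg M.$$
So $\psi^{\pm1}L\supset M$ by Proposition 7(a). Intersecting over these fields gives $\psi^{\pm1}M\supset M$, that is, $\psi M=M$.

The field $K\cdot\psi K$ belongs to $\Lambda$ and is Galois over $M$. Its Galois group is a finite subgroup of $\mathrm{PGL}_2(\mathbb C)$ that is noncyclic and has order greater than $60$, so it is dihedral. Maximality gives $\psi K\subset K$, and equality follows by comparing degrees over $M$.

Thus $\psi|_K$ is given by a Möbius transformation commuting with $F$. By Step 1 it is the identity. Since $\psi$ commutes with $\theta$, it is the identity on $K_\infty$.

*Step 4: counting orbits.*

Each $\theta$-orbit in $\Lambda$ that meets $[M,K]$ has exactly one member in $[M,K]$ that is not contained in $\theta K$. The field $\theta K$ is the fixed field of $\ker\varphi$, so $\theta K/M$ is Galois of degree at most $4$. It therefore has at most five intermediate fields. By Lemma 8 and Step 3,
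$$c(F_d)\ge h(d)-5.$$
The finitely many smaller even degrees are absorbed in the term $O(1)$. This completes the proof of Theorem A(1). ∎

### Odd square degree

Let $q\ge5$ be odd, and let $\mathcal E$ be an elliptic curve without complex multiplication. Let $A$ be the map induced on $\mathcal E/\{\pm1\}$ by multiplication by $q$.

There are $\sigma(q)$ subgroups $J\subset\mathcal E$ of order $q$. As in [P2], the isogeny $\mathcal E\to\mathcal E/J$ and its dual induce a decomposition $A=U_J\circ V_J$ into functions of degree $q$.

Choose a Möbius transformation $\mu$ such that $F=\mu\circ A$ fixes one of its critical points. Then $F$ is not a Lattès map, and $[F]$ contains all the functions
$$B_J=V_J\circ\mu\circ U_J.$$

Since $q$ is odd, each of the four branch points of $\mathcal E/J\to(\mathcal E/J)/\{\pm1\}$ has $(q+1)/2$ preimages under $V_J$. It therefore has at most $q(q+1)/2$ preimages under $B_J$. By Riemann–Hurwitz, no fifth point has so few preimages, because
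$$5\cdot\frac{q(q-1)}2>2q^2-2.$$
So the conjugacy class of $B_J$ determines these four points up to a Möbius transformation. Hence it determines $\mathcal E/J$ up to isomorphism.

Finally, $\operatorname{Hom}(\mathcal E,\mathcal E/J)\cong\mathbb Z$, so any two isogenies $\mathcal E\to\mathcal E/J$ of degree $q$ have the same kernel. The curves $\mathcal E/J$ are therefore pairwise nonisomorphic, and $c(F)\ge\sigma(q)$. This completes the proof of Theorem A(2). ∎
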